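\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{tikz}
\tikzset{box/.style={draw, fill=white, inner sep=.6ex, rounded corners=.1ex}}
\newcommand{\bin}[1]{%
  \draw[thick] (#1) ++(-.25,0) -- ++(.5,0);
  \draw[thick] (#1) ++(-.16,.09) -- ++(.32,0);
  \draw[thick] (#1) ++(-.07,.18) -- ++(.14,0);}

\newcommand{\CP}{\ensuremath{\mathrm{CP}^\infty}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\eps}{\varepsilon}
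\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\chan}{\rightsquigarrow}

\begin{document}

\title{Entanglement breaking and privacy in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine for which von Neumann algebras secrecy requires entanglement
  of the kind that a tensor product can display. First, we prove that a von
  Neumann algebra is injective if and only if no entanglement breaking channel
  out of its matrix amplifications has positive private capacity. Over every
  other von Neumann algebra, such channels can carry almost a full private bit
  per use. Second, on factors of type $\mathrm{II}_1$ we construct states with
  secret key whose entanglement cannot be moved into any finite-dimensional
  system, and bound entangled states that have both secret key and a negative
  partial transpose.
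\end{abstract}

\section{Introduction}
\label{sec:intro}

The \CP--construction of Coecke and Heunen~\cite{coeckeheunen} frees diagrams
with discarding from finite dimension, and recovers the normal completely
positive maps between the algebras $B(H)$. The same diagrams can be read in
the category of all von Neumann algebras. One would like to know which
theorems of quantum information theory follow them there. Two basic ones are
these.
\begin{itemize}
\item A channel that destroys all entanglement with every reference system
  just measures its input and prepares a new
  state~\cite{hsr,holevoshirokovwerner}. Its environment can then hold a copy
  of the output, so nothing can be sent through it privately.
\item Secret key can only be made from entangled states~\cite{curty}, and
  entanglement is always visible after local compression to finite dimension.
  Even PPT states can be put to use, to activate other
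  states~\cite{masanes} or to make key~\cite{hhho}.
\end{itemize}

Both hold for Hilbert spaces of any dimension. Both turn out to fail for
general von Neumann algebras, and for the first we find the exact boundary. It
is injectivity, which for algebras with separable predual is the same as
hyperfiniteness~\cite{connes}. We prove:
\begin{itemize}
\item that $N$ is injective if and only if all entanglement breaking channels
  from the algebras $M_k \otimes N$ to matrix algebras have private capacity
  zero, and that otherwise some have private capacity arbitrarily close to one
  bit or more (Theorem~\ref{thm:main});
\item that there are normal states, shared between a matrix algebra and a
  $\mathrm{II}_1$ factor, which give almost one bit of key per copy although
  all their finite-dimensional local images are separable
  (Theorem~\ref{thm:state}), and that in this setting there is bound
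  entanglement with both secret key and a negative partial transpose
  (Corollary~\ref{cor:npt}).
\end{itemize}
The eavesdropper in these statements is unrestricted: she may hold any
environment that is compatible with the channel or the state.

Section~\ref{sec:channels} sets up channels and their environments, and
treats injective algebras. The two sections after it prove the two results.

\paragraph{Earlier work}
The channel that we use is modelled on the private states
of~\cite{hhho}, and specifically on those of~\cite{hphh}, whose shield is a
swap twisted by scalar phases. Here the phases are replaced by unitaries of a
von Neumann algebra. The operator algebraic input is due to
Haagerup~\cite{haagerup:injectivity}, who characterized injectivity by
comparing completely bounded and decomposable maps. We use his unitaries, and
his way of reducing the general case to the finite one. The new step is that
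these unitaries make the channel entanglement breaking while leaving its
privacy intact.

\paragraph{Related work}
That different formulations of entanglement breaking can disagree for
C*-algebras is shown in~\cite{ebcstar}. The disagreement found here concerns
normal maps and is operational, being measured by a capacity. Environments of
channels between von Neumann algebras are studied
in~\cite{paschke,westerbaan,crann}. Bound entangled states with a negative
partial transpose were found by Faisal~\cite{faisal}. The states certified by
his method have no secret key~\cite{blakaj}, and whether such bound
entanglement can coexist with key is an open question for matrix
algebras~\cite{blakaj,das}.

\paragraph{Future work}
We answer that last question only when one party holds a non-injective
algebra. For matrix algebras it remains open, as does the related problem of
finding a tensor-stable positive map that is neither completely positive nor
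completely copositive~\cite{mrw}. Proposition~\ref{prop:injective} shows that
our channels have no finite-dimensional counterparts. We also do not know
whether the factor $M_k$ can always be removed from Theorem~\ref{thm:main}.

\section{Channels and their environments}
\label{sec:channels}

Tensor products of von Neumann algebras are spatial. A \emph{channel}
$\Phi \colon A \chan B$ is a normal unital completely positive map
$\Phi \colon B \to A$, so it takes a normal state $\varphi$ of the input $A$
to the state $\varphi \circ \Phi$ of the output $B$. Channels form a symmetric
monoidal category, in which discarding $A$ is the inclusion $\C \to A$. Its
full subcategory on the algebras $B(H)$ is the unital part of
$\CP(\mathbf{Hilb})$~\cite{coeckeheunen}.

From now on \emph{the output $B$ is always a matrix algebra}. A positive
functional on a tensor product is \emph{separable} when it is a norm limit of
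sums of products of normal positive functionals. In finite dimension no limit
is needed.

\begin{definition}\label{def:eb}
  A channel $\Phi \colon A \chan B$ is
  \begin{enumerate}
  \item[(a)] \emph{entanglement breaking} when
    $\psi \circ (\id \otimes \Phi)$ is separable for every von Neumann algebra
    $R$ and every normal state $\psi$ of $R \otimes A$;
  \item[(b)] \emph{measure-and-prepare} when $\Phi = G \circ \iota$ for unital
    positive maps $\iota \colon B \to C$ and $G \colon C \to A$, where $C$ is
    a commutative C*-algebra.
  \end{enumerate}
\end{definition}

An eavesdropper is described by what the channel might be discarding.

\begin{definition}\label{def:dilation}
  A \emph{dilation} of $\Phi \colon A \chan B$ consists of a unital
  C*-algebra $E$ and a unital completely positive map
  $\Psi \colon B \otimes E \to A$ with $\Psi(b \otimes 1) = \Phi(b)$:
  \[
    \vcenter{\hbox{\begin{tikzpicture}[scale=0.75]
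      \draw (0,-1) node[below] {$A$} -- (0,0);
      \draw (-.4,0) -- (-.4,1.2) node[above] {$B$};
      \draw (.4,0) -- (.4,.85);
      \node at (.75,.6) {$E$};
      \bin{.4,.85}
      \node[box] at (0,0) {$\;\;\;\Psi\;\;\;$};
    \end{tikzpicture}}}
    \quad = \quad
    \vcenter{\hbox{\begin{tikzpicture}[scale=0.75]
      \draw (0,-1) node[below] {$A$} -- (0,1.2) node[above] {$B$};
      \node[box] at (0,0) {$\;\Phi\;$};
    \end{tikzpicture}}}
  \]
  Its \emph{leak} is the map $\Psi_E \colon E \to A$ given by
  $\Psi_E(z) = \Psi(1 \otimes z)$.
\end{definition}

We do not ask that $E$ be a von Neumann algebra or that $\Psi$ be normal. This
only strengthens the eavesdropper. Whenever we need an attack, it will use a
matrix algebra.

\begin{definition}\label{def:capacity}
  A \emph{private code} for $\Phi$ of length $n$, size $M$ and error $\eta$
  consists of normal states $\varphi_1,\ldots,\varphi_M$ of $A^{\otimes n}$
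  and positive elements $y_1,\ldots,y_M$ of $B^{\otimes n}$ with sum $1$, such
  that
  \[
    \varphi_m\big(\Phi^{\otimes n}(y_m)\big) \geq 1-\eta,
    \qquad
    \| \varphi_m \circ \Psi_E - \varphi_{m'} \circ \Psi_E \| \leq \eta
  \]
  for all $m,m'$ and every dilation $\Psi$ of $\Phi^{\otimes n}$. The
  \emph{private capacity} $P(\Phi)$ is the supremum of those $r$ for which,
  given any $\eta>0$, there are codes of error $\eta$ and size at least
  $2^{nr}$ for all large $n$.
\end{definition}

For matrix algebras this is the usual private capacity~\cite{devetak}. Recall
that $A \subseteq B(H)$ is \emph{injective} when there is a conditional
expectation of $B(H)$ onto $A$, not necessarily normal. This does not depend
on the representation. For such inputs the familiar argument goes through.

\begin{proposition}\label{prop:injective}
  If $A$ is injective, every entanglement breaking channel $A \chan B$ is
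  measure-and-prepare. For any $A$, a measure-and-prepare channel has private
  capacity zero.
\end{proposition}
\begin{proof}
  Let $A \subseteq B(H)$, let $S$ be the compact state space of $B$, and let
  $\iota \colon B \to C(S)$ be evaluation. Take a finite-rank projection $p$
  on $H$ and an isometry $V \colon \C^k \to H$ with $VV^*=p$. Apply
  Definition~\ref{def:eb}(a) to $R=M_k$ and the vector state of
  $k^{-1/2}\sum_r \ket{r} \otimes V\ket{r}$. This gives finitely many states
  $\omega_l \in S$ and positive $Q_l \in M_k$ with
  $V^*\Phi(b)V = \sum_l \omega_l(b) Q_l$. So
  $G_p(f) = \sum_l f(\omega_l) V Q_l V^*$ is a positive contraction
  $C(S) \to B(H)$ with $G_p(\iota(b)) = p\Phi(b)p$. Let $G$ be a pointwise
  weak* cluster point of the $G_p$ as $p$ increases to $1$. Then $G$ is
  positive and $G \circ \iota = \Phi$, so $G$ is also unital. Following $G$ by
  a conditional expectation onto $A$ proves the first claim.

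  Now let $\Phi = G \circ \iota$ be measure-and-prepare. Positive maps into or
  out of a commutative C*-algebra are completely positive. Hence
  $\Psi(b \otimes z) = G(\iota(b)\iota(z))$ is a dilation with $E=B$ whose
  leak is $\Phi$ itself, and $\Psi^{\otimes n}$ has leak $\Phi^{\otimes n}$.
  If a code has two messages, evaluating on $y_1$ gives
  $1-2\eta \leq \eta$. So codes of error less than $1/3$ have size one.
\end{proof}

To prove that a capacity is positive we have to control all dilations at once.
The next lemma, a concrete form of Paschke's dilation
theorem~\cite{paschke,westerbaan}, does so. Its point is that the environment
is built from $N$, and not from the larger algebra $B(H)$ in which $N$ happens
to be represented.

\begin{lemma}\label{lem:environment}
  Let $A = B \otimes N$, and let $\Phi \colon A \chan B$ be given by
  $\Phi(b) = \sum_{r=1}^{t} K_r^* (b \otimes 1) K_r$ with $K_r \in A$. Define
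  $\Phi^c \colon M_t \otimes N \to A$ by
  \[
    \Phi^c(\ket{r}\bra{s} \otimes x) = K_r^* (1 \otimes x) K_s .
  \]
  Then the leak of any dilation of $\Phi$ is of the form
  $\Phi^c \circ \Lambda$ for a completely positive contraction
  $\Lambda \colon E \to M_t \otimes N$.
\end{lemma}
\begin{proof}
  Write $B=B(D)$ and $N \subseteq B(H)$. Let
  $V \colon D \otimes H \to D \otimes \C^t \otimes H$ be the isometry whose
  $r$th component is $K_r$, and put $\pi(b) = b \otimes 1 \otimes 1$. Then
  $\Phi(b) = V^*\pi(b)V$, and $V$ intertwines the actions of the commutant
  $N'$. The closed span $\mathcal{K}$ of the vectors $\pi(b)V\xi$ reduces both
  $\pi(B)$ and $N'$.

  Let $\Psi = W^* \sigma(-) W$ be a Stinespring representation of a dilation.
  Since $\Psi(b \otimes 1) = \Phi(b)$, the rule
  $U \pi(b) V \xi = \sigma(b \otimes 1) W \xi$ defines an isometry on
  $\mathcal{K}$. Extend $U$ by zero on $\mathcal{K}^\perp$, and set
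  $\Lambda(z) = U^* \sigma(1 \otimes z) U$. This is a completely positive
  contraction whose values are supported on $\mathcal{K}$, and
  \[
    \big\langle \pi(b) V \xi,\; \Lambda(z)\, \pi(b') V \xi' \big\rangle
    = \big\langle \xi,\; \Psi(b^* b' \otimes z)\, \xi' \big\rangle .
  \]
  This formula shows that $\Lambda(z)$ commutes with $\pi(B)$. It also shows
  that $\Lambda(z)$ commutes with $N'$, because the values of $\Psi$ lie in
  $A$ and hence commute with $N'$. So $\Lambda(z)$ lies in
  $1 \otimes M_t \otimes N$. Taking $b=b'=1$ gives
  $\Psi_E(z) = V^*\Lambda(z)V = \Phi^c(\Lambda(z))$.
\end{proof}

The only coding theorem that we need is finite-dimensional. Write $h$ for the
binary entropy and $S$ for von Neumann entropy, both in bits.

\begin{theorem}[Devetak; Cai, Winter and Yeung]\label{thm:wiretap}
  Let $\sigma_0,\sigma_1$ be density matrices, put
  $\chi = S(\frac{\sigma_0+\sigma_1}{2}) - \frac{S(\sigma_0)+S(\sigma_1)}{2}$,
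  and let $0<r<1-h(q)-\chi$. For every $\eta>0$ and all large $n$ there are at
  least $2^{nr}$ probability distributions $p_m$ on $\{0,1\}^n$ such that:
  \begin{itemize}
  \item if a string drawn from $p_m$ has each bit flipped independently with
    probability $q$, a fixed decoder recovers $m$ with probability at least
    $1-\eta$;
  \item the matrices
    $\sum_x p_m(x)\, \sigma_{x_1} \otimes \cdots \otimes \sigma_{x_n}$ are
    pairwise within $\eta$ in trace norm.
  \end{itemize}
\end{theorem}
\begin{proof}
  See~\cite{devetak} or~\cite{caiwinteryeung}. Bounds on average over $m$
  become bounds for each $m$ after discarding half of the messages.
\end{proof}

\section{Private entanglement breaking channels}
\label{sec:private}

Let $N \subseteq B(H)$ be a von Neumann algebra, let $u_k \in N$ be unitaries
indexed by $k \in \Z_d$, and let $0<\eps \leq 1/2$. Put
\[
  D = \C^2 \otimes \C^d, \qquad B = B(D), \qquad A = B \otimes N .
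\]
The basis vectors of $D$ are written $\ket{c,i}$, with a \emph{bit} $c$ and a
\emph{shield} $i \in \Z_d$. Consider the following elements of $A$:
\begin{align*}
  K_{ij} &= \ket{0,i}\bra{0,j} \otimes 1
            \;+\; \ket{1,j}\bra{1,i} \otimes u_{i+j}, \\
  F_{ci} &= \ket{1-c,i}\bra{c,i} \otimes 1 .
\end{align*}
Since $\sum_{i,j} K_{ij}^*K_{ij} = d$ and $\sum_{c,i} F_{ci}^*F_{ci} = 1$, the
formula
\begin{equation}\label{eq:channel}
  \Phi(b) = \frac{1}{1+\eps} \Big(
    \frac{1}{d} \sum_{i,j} K_{ij}^* (b \otimes 1) K_{ij}
    + \eps \sum_{c,i} F_{ci}^* (b \otimes 1) F_{ci} \Big)
\end{equation}
defines a channel $\Phi \colon A \chan B$. It flips the bit with probability
$q = \eps/(1+\eps)$. Otherwise it transmits the bit, and the environment sees
a pair of indices $(i,j)$ without learning which of them was the input shield
and which the output shield.

We impose two conditions on the unitaries. The first will make $\Phi$
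entanglement breaking, and the second will make it private.

\begin{definition}\label{def:thin}
  The family $(u_k)$ is \emph{$\eps$-thin} when there are positive invertible
  operators $w_k \in B(H)$ with finite spectrum such that
  \[
    \frac{1}{d} \sum_k w_k \leq \eps,
    \qquad
    \frac{1}{d} \sum_k u_k^* w_k^{-1} u_k \leq \eps .
  \]
  It is \emph{$\eps$-tracial} when there is a normal state $\varphi$ of $N$
  with $\| \varphi - \varphi(u_k^* - u_k) \| \leq \eps$ for all $k$, where
  $\varphi(u_k^* - u_k)$ denotes the state $x \mapsto \varphi(u_k^* x u_k)$.
\end{definition}

The weights $w_k$ need not lie in $N$. If $N$ has a tracial state they cannot,
since $w + w^{-1} \geq 2$ would then force $\eps \geq 1$.

\begin{proposition}\label{prop:breaking}
  If $(u_k)$ is $\eps$-thin, then there are finitely many states $\omega_l$ of
  $B$ and positive operators $Q_l$ on $D \otimes H$ with
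  \begin{equation}\label{eq:holevo}
    \Phi(b) = \sum_l \omega_l(b)\, Q_l .
  \end{equation}
  Hence $\Phi$ and all its tensor powers are entanglement breaking.
\end{proposition}
\begin{proof}
  Fix $i$ and $j$, and abbreviate $u = u_{i+j}$ and $w = w_{i+j}$. Let
  $w = \sum_\lambda \lambda P_\lambda$ be the spectral decomposition. For each
  eigenvalue $\lambda$ and each cube root of unity $\theta$, define a vector
  $v \in D$ and an operator $L \colon D \otimes H \to H$ by
  \begin{align*}
    v &= \ket{0,i} + \overline{\theta}\, \lambda^{1/2}\, \ket{1,j}, \\
    L &= \bra{0,j} \otimes P_\lambda
         + \theta\, \lambda^{-1/2}\, \bra{1,i} \otimes P_\lambda u .
  \end{align*}
  The operator $T \colon \xi \mapsto v \otimes L\xi$ on $D \otimes H$
  satisfies $T^*(b \otimes 1)T = \langle v, bv \rangle L^*L$. Multiplying out,
  \[
    T = (1 \otimes P_\lambda) K_{ij}
      + \theta\, \lambda^{-1/2}\, \ket{0,i}\bra{1,i} \otimes P_\lambda u
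      + \overline{\theta}\, \lambda^{1/2}\, \ket{1,j}\bra{0,j} \otimes P_\lambda .
  \]
  The characters $1$, $\theta$ and $\overline{\theta}$ are distinct, so
  averaging over $\theta$ removes all cross terms from $T^*(b \otimes 1)T$.
  Summing over $\lambda$ as well gives
  \begin{align*}
    \frac{1}{3} \sum_{\lambda,\theta} \langle v, bv \rangle L^*L
    \;=\; K_{ij}^* (b \otimes 1) K_{ij}
    &+ \bra{0,i} b \ket{0,i}\; \ket{1,i}\bra{1,i} \otimes u^* w^{-1} u \\
    &+ \bra{1,j} b \ket{1,j}\; \ket{0,j}\bra{0,j} \otimes w .
  \end{align*}

  Now let $i$ and $j$ vary. When one of them is fixed, $i+j$ still runs
  through all of $\Z_d$. Writing $W = \frac{1}{d}\sum_k w_k$ and
  $W' = \frac{1}{d}\sum_k u_k^* w_k^{-1} u_k$, and comparing
  with~\eqref{eq:channel}, we find
  \begin{align*}
    (1+\eps)\,\Phi(b)
    \;=\; \frac{1}{3d} \sum_{i,j,\lambda,\theta} \langle v, bv \rangle L^*L
    &+ \sum_i \bra{0,i} b \ket{0,i}\; \ket{1,i}\bra{1,i} \otimes (\eps - W') \\
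    &+ \sum_j \bra{1,j} b \ket{1,j}\; \ket{0,j}\bra{0,j} \otimes (\eps - W) .
  \end{align*}
  By thinness, every term is a positive functional of $b$ times a positive
  operator. This proves~\eqref{eq:holevo}.

  Finally, let $R \subseteq B(H_R)$. Any normal state $\psi$ of $R \otimes A$
  extends to a normal state $\tilde\psi$ of $B(H_R \otimes D \otimes H)$, and
  then
  \[
    \psi \circ (\id \otimes \Phi)
    = \sum_l \tilde\psi(- \otimes Q_l) \otimes \omega_l
  \]
  is separable. Tensor powers of $\Phi$ are again of the
  form~\eqref{eq:holevo}, so the same applies to them.
\end{proof}

Equation~\eqref{eq:holevo} presents $\Phi$ as a measurement followed by a
preparation. But the measurement $(Q_l)$ lives outside $A$, and by
Lemma~\ref{lem:environment} the eavesdropper has no access to it.

\begin{proposition}\label{prop:private}
  If $(u_k)$ is $\eps$-tracial, then $P(\Phi) \geq 1 - 2h(\eps)$.
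\end{proposition}
\begin{proof}
  To send the bit $c$, use the normal state $\varphi_c$ of $A$ that is the
  product of the vector state of $\ket{c}$, the tracial state of $M_d$, and
  $\varphi$. The receiver measures the bit. The $K_{ij}$ preserve it and the
  $F_{ci}$ flip it, so he finds $1-c$ with probability $q \leq \eps$.

  Form $\Phi^c$ as in Lemma~\ref{lem:environment} from the operators
  $\sqrt{(1-q)/d}\,K_{ij}$ and $\sqrt{q}\,F_{ci}$, and consider the normal
  states $\gamma_c = \varphi_c \circ \Phi^c$ of $M_t \otimes N$. A product
  $K_{ij}^*(1 \otimes x)F_{c'i'}$ flips the bit, so both $\varphi_0$ and
  $\varphi_1$ vanish on it. Hence $\gamma_c$ is the sum of a part of mass
  $1-q$, supported on the indices $(i,j)$, and a part of mass $q$, supported
  on the remaining indices. To compute the first part, note that
  \begin{align*}
    K_{ij}^* (1 \otimes x) K_{i'j'}
    &= \delta_{ii'}\, \ket{0,j}\bra{0,j'} \otimes x \\
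    &\quad + \delta_{jj'}\, \ket{1,i}\bra{1,i'} \otimes u_{i+j}^*\, x\, u_{i'+j} .
  \end{align*}
  Therefore
  \begin{align*}
    \gamma_0(\ket{ij}\bra{i'j'} \otimes x)
      &= \frac{1-q}{d^2}\, \delta_{ii'}\delta_{jj'}\, \varphi(x), \\
    \gamma_1(\ket{ij}\bra{i'j'} \otimes x)
      &= \frac{1-q}{d^2}\, \delta_{ii'}\delta_{jj'}\,
         \varphi(u_{i+j}^*\, x\, u_{i+j}),
  \end{align*}
  and so $\|\gamma_0 - \gamma_1\| \leq (1-q)\eps + 2q \leq 3\eps$.

  In the standard form of $M_t \otimes N$, the states $\gamma_c$ are
  represented by unit vectors $\xi_c$ of the positive cone, and
  $\|\xi_0-\xi_1\|^2 \leq \|\gamma_0-\gamma_1\|$ by the Powers--St{\o}rmer
  inequality~\cite{haagerup:standard}. Their inner product is real, so
  $\langle \xi_0,\xi_1 \rangle \geq 1 - 3\eps/2$. Regard
  $\sigma_c = \ket{\xi_c}\bra{\xi_c}$ as density matrices on the span of
  $\xi_0$ and $\xi_1$. They have
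  \begin{equation}\label{eq:chi}
    \chi = h\Big( \frac{1-\langle \xi_0,\xi_1 \rangle}{2} \Big) \leq h(\eps).
  \end{equation}

  Take distributions $p_m$ from Theorem~\ref{thm:wiretap}, and encode $m$ as
  the state $\sum_x p_m(x)\, \varphi_{x_1} \otimes \cdots \otimes \varphi_{x_n}$.
  The receiver measures all the bits and decodes with error at most $\eta$. By
  Lemma~\ref{lem:environment} applied to $\Phi^{\otimes n}$, the leak of any
  dilation is $(\Phi^c)^{\otimes n} \circ \Lambda$ for a contraction
  $\Lambda$. So the eavesdropper's state is
  \[
    \Big( \sum_x p_m(x)\, \gamma_{x_1} \otimes \cdots \otimes \gamma_{x_n} \Big)
    \circ \Lambda .
  \]
  The functional in brackets is the restriction to $(M_t \otimes N)^{\otimes n}$
  of the state with density matrix
  $\sum_x p_m(x)\, \sigma_{x_1} \otimes \cdots \otimes \sigma_{x_n}$. Neither
  restriction nor composition with $\Lambda$ increases norms, so her states
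  are pairwise within $\eta$. Thus $P(\Phi) \geq 1-h(q)-\chi \geq 1-2h(\eps)$.
\end{proof}

Both conditions can be met at once, by an elementary example.

\begin{example}\label{ex:free}
  Let $N$ be the von Neumann algebra of the free group on generators $g_k$,
  $k \in \Z_d$, acting on $\ell^2$ of the group. Let $u_k$ be left translation
  by $g_k$. The trace of $N$ shows that $(u_k)$ is $\eps$-tracial for every
  $\eps$.

  As in the usual norm estimates for free groups~\cite{haageruppisier}, let
  $P_k$ and $P_k'$ project onto the reduced words beginning with $g_k$ and
  with $g_k^{-1}$ respectively. These $2d$ projections are orthogonal, and
  $u_k^* P_k u_k = 1-P_k'$. Setting
  \[
    w_k = \sqrt{d}\, P_k + \frac{1-P_k}{\sqrt{d}}
    \qquad\text{gives}\qquad
    u_k^* w_k^{-1} u_k = \sqrt{d}\, P_k' + \frac{1-P_k'}{\sqrt{d}} .
  \]
  So $(u_k)$ is $\eps$-thin for $\eps = 2/\sqrt{d}$. For $d \geq 16$ the
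  channel~\eqref{eq:channel} is therefore entanglement breaking, and has
  private capacity at least $1-2h(2/\sqrt{d})$. This bound is positive for
  $d \geq 400$, and tends to $1$.
\end{example}

A non-injective algebra is not known to contain anything like a free group, so
the general case needs more. We draw on three classical theorems. A bar
denotes the conjugate operator, and tensor norms are minimal.

\begin{theorem}[Haagerup]\label{thm:haagerup}
  \begin{enumerate}
  \item[(a)] If a finite von Neumann algebra $M$ is not injective, there are a
    nonzero central projection $e \in M$ and unitaries $v_1,\ldots,v_n$ of
    $eM$ with $\| \sum_i v_i \otimes \overline{v_i} \| < n$.
  \item[(b)] All finite families of operators $a_k$ and $b_k$ satisfy
    \[
      \Big\| \sum_k a_k \otimes b_k \Big\|^2
      \leq \Big\| \sum_k a_k \otimes \overline{a_k} \Big\|\;
           \Big\| \sum_k b_k \otimes \overline{b_k} \Big\| .
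    \]
  \end{enumerate}
\end{theorem}
\begin{proof}
  See~\cite[Section~2]{haagerup:injectivity}, where part (a) is Lemma~2.2.
\end{proof}

\begin{theorem}[Wittstock, Paulsen]\label{thm:wittstock}
  For a completely bounded map $T \colon C \to B(H)$ on a unital C*-algebra,
  there are completely positive maps $S_1,S_2 \colon C \to B(H)$ of norm at
  most $\|T\|_{\cb}$ such that
  \[
    c \longmapsto
    \begin{pmatrix} S_1(c) & T(c) \\ T(c^*)^* & S_2(c) \end{pmatrix}
  \]
  is completely positive.
\end{theorem}
\begin{proof}
  See~\cite[Theorem~8.3]{paulsen}.
\end{proof}

\begin{theorem}[Takesaki, Connes]\label{thm:core}
  Every von Neumann algebra of type III is a crossed product $M \rtimes \R$ of
  a semifinite von Neumann algebra $M$, which is the fixed point algebra of
  the dual action of $\R$. If $M$ is injective, then so is $M \rtimes \R$.
\end{theorem}
\begin{proof}
  See~\cite{takesaki} and~\cite[Section~6]{connes}.
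\end{proof}

\begin{lemma}\label{lem:weights}
  Unitaries $(u_k)_{k \in \Z_d}$ with
  $\| \sum_k u_k \otimes \overline{u_k} \| \leq \eps^2 d/4$ are $\eps$-thin.
\end{lemma}
\begin{proof}
  Put $\delta = \eps/2$, and let $T \colon \ell^\infty(\Z_d) \to B(H)$ send
  the $k$th basis vector to $u_k$. If $a_k$ are matrices of norm at most $1$,
  then Theorem~\ref{thm:haagerup}(b) gives
  $\|\sum_k a_k \otimes u_k\|^2 \leq d \cdot \delta^2 d$. Thus
  $\|T\|_{\cb} \leq \delta d$. Evaluating the maps of
  Theorem~\ref{thm:wittstock} on the basis vectors yields positive operators
  $s_k$ and $s_k'$ with
  \[
    \begin{pmatrix} s_k & u_k \\ u_k^* & s_k' \end{pmatrix} \geq 0,
    \qquad \sum_k s_k \leq \delta d,
    \qquad \sum_k s_k' \leq \delta d .
  \]
  Let $w_k = f(s_k)$, where $f(x) = \delta(\lfloor x/\delta \rfloor + 1)$.
  Then $w_k$ is positive and invertible, has finite spectrum, and satisfies
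  $s_k \leq w_k \leq s_k + \delta$. Hence $\sum_k w_k \leq 2\delta d = \eps d$.
  The block matrix stays positive when $s_k$ is replaced by $w_k$, and taking
  its Schur complement gives $u_k^* w_k^{-1} u_k \leq s_k'$.
\end{proof}

\begin{lemma}\label{lem:unitaries}
  If $N$ is not injective and $\eps>0$, there are a nonzero projection
  $e \in N$ and a family of unitaries of $eNe$ that is both $\eps$-thin and
  $\eps$-tracial.
\end{lemma}
\begin{proof}
  Either the semifinite summand or the type III summand of $N$ fails to be
  injective, and we may replace $N$ by that summand. We claim that there is a
  conditional expectation $\mathbb{E}$, possibly not normal, from $N$ onto a
  semifinite von Neumann subalgebra $M$ that is not injective. If $N$ is
  semifinite, take the identity. If $N$ is of type III, take $M$ from
  Theorem~\ref{thm:core}, and let $\mathbb{E}$ average the dual action over an
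  invariant mean on $\R$.

  The finite projections $f$ of $M$ form a net increasing to $1$. Suppose that
  every corner $fMf$ were injective, with expectation
  $\mathbb{E}_f \colon B(fH) \to fMf$. A pointwise weak* cluster point of the
  maps $x \mapsto \mathbb{E}_f(fxf)$ would then be a conditional expectation
  of $B(H)$ onto $M$. So some finite algebra $fMf$ is not injective.

  By Theorem~\ref{thm:haagerup}(a) there are a nonzero finite projection
  $e \in M$ and unitaries $v_1,\ldots,v_n$ of $eMe$ with
  $\|\sum_i v_i \otimes \overline{v_i}\| = \kappa n$ for some $\kappa<1$.
  Choose $m$ with $\kappa^m \leq \eps^2/4$, put $d=n^m$, and let $(u_k)$ list
  the products $v_{i_1} \cdots v_{i_m}$. Then
  \[
    \Big\| \sum_k u_k \otimes \overline{u_k} \Big\|
    = \Big\| \Big( \sum_i v_i \otimes \overline{v_i} \Big)^m \Big\|
    \leq \kappa^m d ,
  \]
  so $(u_k)$ is $\eps$-thin by Lemma~\ref{lem:weights}.

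  Let $\tau$ be a tracial state of the finite algebra $eMe$. As $\mathbb{E}$
  is an $M$-bimodule map, $\psi = \tau \circ \mathbb{E}$ is a state of $eNe$
  with $\psi(u_k^* x u_k) = \psi(x)$ for all $x$ and $k$. It remains to make
  this state normal, which we do by Day's convexity argument. Choose a net of
  normal states $\varphi_\alpha$ of $eNe$ that converges to $\psi$ in the
  weak* topology. The $d$-tuples of normal functionals
  \[
    \big( x \mapsto \varphi_\alpha(x) - \varphi_\alpha(u_k^* x u_k) \big)_{k \in \Z_d}
  \]
  converge weakly to zero in the $d$th power of the predual. A convex set has
  the same weak and norm closure. So some convex combination $\varphi$ of the
  $\varphi_\alpha$ shows that $(u_k)$ is $\eps$-tracial.
\end{proof}

\begin{theorem}\label{thm:main}
  The following are equivalent for a von Neumann algebra $N$:
  \begin{enumerate}
  \item[(a)] $N$ is injective;
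  \item[(b)] every entanglement breaking channel $M_k \otimes N \chan M_l$ is
    measure-and-prepare;
  \item[(c)] every entanglement breaking channel $M_k \otimes N \chan M_l$ has
    private capacity zero.
  \end{enumerate}
  If $N$ is not injective, then for every $\delta>0$ some entanglement
  breaking channel $M_k \otimes N \chan M_k$ has private capacity at least
  $1-\delta$.
\end{theorem}
\begin{proof}
  If $N$ is injective then so is $M_k \otimes N$. Hence
  Proposition~\ref{prop:injective} shows that (a) implies (b) and that (b)
  implies (c). It suffices to prove the last statement.

  Choose $0<\eps \leq 1/2$ with $2h(\eps) \leq \delta$. Take $e$ and $(u_k)$
  from Lemma~\ref{lem:unitaries}, and let $\Phi \colon B \otimes eNe \chan B$
  be the channel~\eqref{eq:channel}. It has the form~\eqref{eq:holevo} by
  Proposition~\ref{prop:breaking}, and $P(\Phi) \geq 1-\delta$ by
  Proposition~\ref{prop:private}. Fix a state $\omega_0$ of $B$, and define
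  $\widetilde\Phi \colon B \otimes N \chan B$ by
  \[
    \widetilde\Phi(b) = \Phi(b) + \omega_0(b)\, \big(1 \otimes (1-e)\big).
  \]
  This channel is still of the form~\eqref{eq:holevo}, so it is entanglement
  breaking. Compressing a dilation of $\widetilde\Phi^{\otimes n}$ by
  $(1 \otimes e)^{\otimes n}$ gives a dilation of $\Phi^{\otimes n}$. So every
  private code for $\Phi$, regarded as supported on that corner, is a private
  code for $\widetilde\Phi$.
\end{proof}

If $N$ is properly infinite, then $M_k \otimes N \cong N$, and the matrix
factor can be dropped. Tensor powers of $\widetilde\Phi$ are entanglement
breaking too. So in the monoidal category of channels generated by $N$ and the
matrix algebras, the private capacities of entanglement breaking channels into
matrix algebras are either all zero or unbounded.

\begin{remark}\label{rem:pictures}
  The usual proof that an entanglement breaking channel is
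  measure-and-prepare feeds the channel one half of a purification. In
  $\CP(\mathbf{Hilb})$ this is a legitimate picture, because the environment
  structure of~\cite{coeckeheunen} purifies every state inside a tensor
  product. For a general von Neumann algebra the purifying system is the
  commutant, and the pair need not be a spatial tensor product, even at the
  C*-level~\cite{effroslance}. Theorem~\ref{thm:main} shows that the step
  cannot be avoided: no argument that is valid for all von Neumann algebras
  can rule out privacy for entanglement breaking channels.
\end{remark}

\section{Entanglement that cannot be extracted}
\label{sec:states}

The channels above do preserve some entanglement with the commutant, and we
now look at the resulting state. Take $N$ and $\Phi$ from
Example~\ref{ex:free}, with $d \geq 400$ and $\eps = 2/\sqrt{d}$. Then
$A = B \otimes N$ is a factor of type $\mathrm{II}_1$. Write $\tau$ for its
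tracial state, and also for that of its tensor powers. Let $A$ act on
$L^2(A,\tau)$ by left multiplication and $A^\op$ by right multiplication.
These actions commute, so
\[
  \omega(b \otimes y^\op) = \tau(\Phi(b)\, y)
\]
defines a normal state of $B \otimes A^\op$. Give $B$ to one party and
$A^\op$ to the other.

We say that $\omega$ \emph{yields key at rate $r$} when the following holds
for each $\eta>0$ and all large $n$. By local measurements on
$\omega^{\otimes n}$, local randomness and one public message, the parties
obtain a uniform key with at least $2^{nr}$ values, on which they agree with
probability at least $1-\eta$. Moreover, for every unital C*-algebra $E$ and
every extension of $\omega^{\otimes n}$ to a state of
$(B \otimes A^\op)^{\otimes n} \otimes_{\max} E$, the joint states of $E$ and
the message that belong to different values of the key are within $\eta$ in
norm.

\begin{theorem}\label{thm:state}
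  The state $\omega$ has the following properties.
  \begin{enumerate}
  \item[(a)] For all $n$ and $k$ and every completely positive map
    $\Lambda \colon M_k \to (A^\op)^{\otimes n}$, the functional
    $\omega^{\otimes n} \circ (\id \otimes \Lambda)$ on
    $B^{\otimes n} \otimes M_k$ is separable.
  \item[(b)] It yields key at every rate $0<r<1-2h(\eps)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (a) Let $\zeta$ be the trace vector of $L^2(A^{\otimes n},\tau)$. The values
  of $\Lambda$ commute with $A^{\otimes n}$, so
  $\psi(z \otimes x) = \langle \zeta, \Lambda(z)\, x\, \zeta \rangle$ is a
  normal positive functional on $M_k \otimes A^{\otimes n}$. Up to the order
  of the factors, the functional in question is
  $\psi \circ (\id \otimes \Phi^{\otimes n})$. It is separable by
  Proposition~\ref{prop:breaking}.

  (b) Let $\tilde\omega$ be an extension, with GNS representation $\pi$ and
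  cyclic vector $\tilde\zeta$. Its restriction to $(A^\op)^{\otimes n}$ is the
  trace. So the closure of $\pi((A^\op)^{\otimes n})\tilde\zeta$ is a copy of
  $L^2(A^{\otimes n},\tau)$ with its right action. For
  $z \in B^{\otimes n} \otimes E$, the compression $\Psi(z)$ of $\pi(z)$ to
  this subspace commutes with the right action, and hence lies in
  $A^{\otimes n}$. The map $\Psi$ is unital and completely positive, and
  \[
    \tilde\omega(z \otimes y^\op) = \tau(\Psi(z)\, y).
  \]
  Taking $z = b \otimes 1$ shows that $\Psi$ is a dilation of
  $\Phi^{\otimes n}$.

  The holder of $A^\op$ measures the bit of each copy, and obtains a uniform
  string $x$. Conditional on $x$, the state of $B^{\otimes n} \otimes E$ is
  $(\varphi_{x_1} \otimes \cdots \otimes \varphi_{x_n}) \circ \Psi$, where
  $\varphi_c$ is the state from the proof of Proposition~\ref{prop:private},
  with $\varphi$ the trace of $N$. She picks a uniform key $m$, draws a string
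  $s$ from a distribution $p_m$, and announces $s \oplus x$. The holder of $B$
  measures his bits and adds the announcement. This gives him $s$, with each
  bit flipped independently with probability $q$.

  As in the proof of Proposition~\ref{prop:private}, the joint state of the
  message and $E$ is the image of
  $\sum_s p_m(s)\, \sigma'_{s_1} \otimes \cdots \otimes \sigma'_{s_n}$ under a
  linear contraction that does not depend on $m$, where
  \[
    \sigma'_c = \frac{1}{2} \sum_{a=0}^{1}
      \ket{c \oplus a}\bra{c \oplus a} \otimes \ket{\xi_a}\bra{\xi_a} .
  \]
  Each $\sigma'_c$ has entropy $1$, and their average has entropy $1+\chi$
  with $\chi$ as in~\eqref{eq:chi}. So Theorem~\ref{thm:wiretap}, applied to
  $\sigma'_0$ and $\sigma'_1$, supplies suitable distributions $p_m$.
\end{proof}

Part (a) makes $\omega$ useless as an aid to distillation, in contrast with
the activation results of finite dimension~\cite{masanes}. By a
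\emph{separable operation} we mean a finite sum of tensor products of local
completely positive maps. These include all postselected protocols with local
operations and finitely many classical messages.

\begin{proposition}\label{prop:noactivation}
  Let $\rho$ be a state of $M_r \otimes M_r$. Any functional on
  $M_k \otimes M_k$ that a separable operation produces from
  $\rho \otimes \omega^{\otimes n}$ can be produced by a separable operation
  from $\rho$ alone.
\end{proposition}
\begin{proof}
  It suffices to treat one product of completely positive maps
  $\alpha \colon M_k \to M_r \otimes B^{\otimes n}$ and
  $\beta \colon M_k \to M_r \otimes (A^\op)^{\otimes n}$. Write
  $\beta(y) = \sum_{s,t} \ket{s}\bra{t} \otimes \beta_{st}(y)$, and define
  $\Lambda(\ket{s}\bra{t} \otimes y) = \beta_{st}(y)$ on $M_r \otimes M_k$.
  This map is completely positive, being $\id \otimes \beta$ followed by the
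  vector functional of $\sum_s \ket{s,s}$ on $M_r \otimes M_r$. By
  Theorem~\ref{thm:state}(a),
  \[
    \omega^{\otimes n} \circ (\id \otimes \Lambda) = \sum_l \mu_l \otimes \nu_l
  \]
  for finitely many positive functionals $\mu_l$ on $B^{\otimes n}$ and
  $\nu_l$ on $M_r \otimes M_k$. The maps
  \[
    \alpha_l = (\id \otimes \mu_l) \circ \alpha,
    \qquad
    \beta_l(y) = \sum_{s,t} \nu_l(\ket{s}\bra{t} \otimes y)\; \ket{s}\bra{t}
  \]
  from $M_k$ to $M_r$ are completely positive. Substituting,
  $(\rho \otimes \omega^{\otimes n}) \circ (\alpha \otimes \beta)
   = \sum_l \rho \circ (\alpha_l \otimes \beta_l)$.
\end{proof}

\begin{theorem}[Faisal]\label{thm:faisal}
  The state $\rho_*$ of $M_8 \otimes M_8$ with density matrix
  $(47\cdot 1 - 6\,\mathrm{SWAP})/2960$ has a negative partial transpose, and
  every two-qubit state that a separable operation produces from any number of
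  copies of $\rho_*$ is separable.
\end{theorem}
\begin{proof}
  See~\cite[Theorem~2(b)]{faisal}.
\end{proof}

\begin{corollary}\label{cor:npt}
  For every $\delta>0$ there is a normal state, shared between a matrix
  algebra and a factor of type $\mathrm{II}_1$, that has a negative partial
  transpose and yields key at rate at least $1-\delta$, but from whose copies
  no separable operation produces an entangled two-qubit state.
\end{corollary}
\begin{proof}
  Take $\rho_* \otimes \omega$, with $d$ so large that
  $2h(2/\sqrt{d}) < \min(\delta,1)$. It is a state of
  $(M_8 \otimes B) \otimes (M_8 \otimes A^\op)$. Its partial transpose on the
  first party is not positive, because that of its marginal $\rho_*$ is not.
  Discarding $\rho_*$ and using Theorem~\ref{thm:state}(b) gives the key. By
  Proposition~\ref{prop:noactivation}, a two-qubit state obtained from $n$
  copies can be obtained from $\rho_*^{\otimes n}$ alone, so it is separable
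  by Theorem~\ref{thm:faisal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blakaj}
V.~Blakaj, K.~Horodecki, S.~Poszwa, T.~Theurer, and M.~Winczewski.
NPT states with zero distillable secret key.
arXiv:2611.37775, 2026.

\bibitem{caiwinteryeung}
N.~Cai, A.~Winter, and R.~W. Yeung.
Quantum privacy and quantum wiretap channels.
\emph{Problems of Information Transmission}, 40:318--336, 2004.

\bibitem{coeckeheunen}
B.~Coecke and C.~Heunen.
Pictures of complete positivity in arbitrary dimension.
\emph{Information and Computation}, 250:50--58, 2016.

\bibitem{connes}
A.~Connes.
Classification of injective factors.
\emph{Annals of Mathematics}, 104:73--115, 1976.

\bibitem{crann}
J.~Crann, D.~W. Kribs, R.~H. Levene, and I.~G. Todorov.
Private algebras in quantum information and infinite-dimensional
complementarity.
\emph{Journal of Mathematical Physics}, 57:015208, 2016.

\bibitem{curty}
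M.~Curty, M.~Lewenstein, and N.~L{\"u}tkenhaus.
Entanglement as a precondition for secure quantum key distribution.
\emph{Physical Review Letters}, 92:217903, 2004.

\bibitem{das}
S.~Das, S.~B{\"a}uml, and K.~Horodecki.
The composition of any two PPT channels is key breaking.
arXiv:2612.02372, 2026.

\bibitem{devetak}
I.~Devetak.
The private classical capacity and quantum capacity of a quantum channel.
\emph{IEEE Transactions on Information Theory}, 51:44--55, 2005.

\bibitem{effroslance}
E.~G. Effros and E.~C. Lance.
Tensor products of operator algebras.
\emph{Advances in Mathematics}, 25:1--34, 1977.

\bibitem{ebcstar}
Entanglement breaking maps and separable elements in C*-algebras.
Preprint, arXiv:2612.34572, 2026.

\bibitem{faisal}
I.~Faisal.
Bound entanglement with negative partial transpose exists in every local
dimension at least three.
arXiv:2611.34921, 2026.

\bibitem{haagerup:standard}
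U.~Haagerup.
The standard form of von Neumann algebras.
\emph{Mathematica Scandinavica}, 37:271--283, 1975.

\bibitem{haagerup:injectivity}
U.~Haagerup.
Injectivity and decomposition of completely bounded maps.
In \emph{Operator Algebras and their Connections with Topology and Ergodic
Theory}, Lecture Notes in Mathematics 1132, pages 170--222. Springer, 1985.

\bibitem{haageruppisier}
U.~Haagerup and G.~Pisier.
Bounded linear operators between C*-algebras.
\emph{Duke Mathematical Journal}, 71:889--925, 1993.

\bibitem{holevoshirokovwerner}
A.~S. Holevo, M.~E. Shirokov, and R.~F. Werner.
On the notion of entanglement in Hilbert spaces.
\emph{Russian Mathematical Surveys}, 60:359--360, 2005.

\bibitem{hhho}
K.~Horodecki, M.~Horodecki, P.~Horodecki, and J.~Oppenheim.
Secure key from bound entanglement.
\emph{Physical Review Letters}, 94:160502, 2005.

\bibitem{hphh}
K.~Horodecki, {\L}.~Pankowski, M.~Horodecki, and P.~Horodecki.
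Low-dimensional bound entanglement with one-way distillable cryptographic key.
\emph{IEEE Transactions on Information Theory}, 54:2621--2625, 2008.

\bibitem{hsr}
M.~Horodecki, P.~W. Shor, and M.~B. Ruskai.
Entanglement breaking channels.
\emph{Reviews in Mathematical Physics}, 15:629--641, 2003.

\bibitem{masanes}
Ll.~Masanes.
All bipartite entangled states are useful for information processing.
\emph{Physical Review Letters}, 96:150501, 2006.

\bibitem{mrw}
A.~M{\"u}ller-Hermes, D.~Reeb, and M.~M. Wolf.
Positivity of linear maps under tensor powers.
\emph{Journal of Mathematical Physics}, 57:015202, 2016.

\bibitem{paschke}
W.~L. Paschke.
Inner product modules over B*-algebras.
\emph{Transactions of the American Mathematical Society}, 182:443--468, 1973.

\bibitem{paulsen}
V.~Paulsen.
\emph{Completely Bounded Maps and Operator Algebras}.
Cambridge University Press, 2002.

\bibitem{takesaki}
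M.~Takesaki.
Duality for crossed products and the structure of von Neumann algebras of
type III.
\emph{Acta Mathematica}, 131:249--310, 1973.

\bibitem{westerbaan}
A.~Westerbaan and B.~Westerbaan.
Paschke dilations.
In \emph{Quantum Physics and Logic 2016}, EPTCS 236, pages 229--244, 2017.

\end{thebibliography}

\end{document}
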